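# Nonlinear Selection of the Modulational-Instability Front in Repulsive Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulational instability (MI) turns a localized disturbance into an expanding wedge of nonlinear oscillations. In immiscible two-component condensates, the edge of this wedge is taken to move at the minimum linear group velocity $V_{\rm 2c}$. We show, within Whitham modulation theory, that this rule is a feature of the integrable limits. For arbitrary populations and repulsive immiscible couplings, away from a sonic resonance, a self-similar wedge is strictly faster than $V_{\rm 2c}$. A wedge with the familiar square-root envelope selects a wavenumber at which the nonlinear frequency shift vanishes, and we obtain this shift in closed form. For nearly equal couplings we construct the selected front up to finite amplitude and prove that neighboring fronts break down. The wedge also launches a compressive sound wave, whose flow gives the leading correction to the expansion rate in the laboratory frame.

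---

***Introduction.*** The nonlinear stage of modulational instability is best understood for the focusing nonlinear Schrödinger (NLS) equation. A localized perturbation of its uniform state develops into a wedge-shaped dispersive shock wave (DSW). This structure was found as a self-similar solution of the Whitham equations [1], established by inverse scattering [2], and observed in optical fibers [3]. Its edge moves at the minimum of the linear group velocity. Related results exist for the integrable Landau-Lifshitz (LL) [4,5] and focusing Manakov [6] equations. Similar wedges appear in simulations of nonintegrable models [7], and the minimum group velocity has been proposed as a general rule for such fronts [8].

Mossman *et al.* [9] recently observed the wedge in a purely repulsive, immiscible $^{87}$Rb mixture next to a hard barrier. They applied the same rule to the linearized equations and obtained an expansion rate $V_{\rm 2c}$ for arbitrary couplings and populations. They left the Whitham theory of this nonintegrable system as an open problem. Nonlinear descriptions are available in two integrable limits. A small minority component obeys the scalar NLS equation [10], and a mixture with nearly equal couplings obeys the LL equation [11–13].

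In this Letter we analyze the edge of the wedge in the full two-component Whitham system. Two conditions meet at the edge of an integrable wedge: the group velocity is stationary, and the nonlinear frequency shift vanishes. We show that a compressible mixture never satisfies both at the same wavenumber, and that the second condition is the one that survives. Thus $V_{\rm 2c}$ becomes a strict lower bound, and a nonlinear selection rule takes its place. All derivations are in the Supplementary Material (SM).

***Modulationally unstable dynamics.*** We use the model of Ref. [9],

$$
iq_{j,t}+q_{j,xx}-2\left(g_{j1}|q_1|^2+g_{j2}|q_2|^2\right)q_j=0,\qquad j=1,2,
\tag{1}
$$

with $g_{jk}=g_{kj}>0$ and $g_{12}^2>g_{11}g_{22}$. Just ahead of the wedge both components are at rest, with amplitudes $Q_j>0$ and fractions $f_j=Q_j^2/(Q_1^2+Q_2^2)$. We return to the laboratory frame below.

The matrix $\Gamma_{jk}=4g_{jk}Q_k^2$ is self-adjoint for the product $(u,v)=\sum_jf_ju_jv_j$. Its eigenvalues are

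$$
\lambda_\pm=2\Big(g_+\pm\sqrt{g_-^2+4g_{12}^2Q_1^2Q_2^2}\Big),\qquad g_\pm=g_{11}Q_1^2\pm g_{22}Q_2^2 .
\tag{2}
$$

Linear waves obey $\omega^2=k^2(k^2+\lambda_\pm)$. The speed of sound is $c_s=\sqrt{\lambda_+}$, and the prediction of Ref. [9] is $V_{\rm 2c}=\sqrt{8|\lambda_-|}$.

Let $e_\pm$ be the normalized eigenvectors, and let $e_-^2$ denote the componentwise square. Our results depend on

$$
\epsilon=\frac{|\lambda_-|}{\lambda_+}=\frac{V_{\rm 2c}^2}{8c_s^2}\in(0,1),\qquad \alpha_\pm=(e_-^2,e_\pm).
\tag{3}
$$

Since $\Gamma$ has positive entries, $e_+$ can be chosen positive. Hence $\alpha_+>0$.

We rescale $x$ and $t$ so that $\lambda_-=-1$ and $\lambda_+=1/\epsilon$. For $k>1$ the lower branch has phase and group velocities

$$
c=\frac\omega k=\sqrt{k^2-1},\qquad c_g=\omega'=\frac{2k^2-1}{c}.
\tag{4}
$$

The unique minimum of $c_g$ is $V_{\rm 2c}=\sqrt8$, attained at $k_*=\sqrt{3/2}$.

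***Nonlinear stage of MI.*** A periodic wave of Eq. (1) has six parameters $U=(y,k,A)$. Here $y$ collects the deviations of the two mean densities and two mean velocities from the background. The wave action $A$ is proportional to the squared amplitude for weak waves.

By a *wedge* we mean a $C^1$ solution $U(\xi)$ of the Whitham equations on an interval of $\xi=x/t$ ending at $V$. We require $A>0$, $U'\neq0$, and $U\to(0,k_e,0)$ as $\xi\uparrow V$, where $k_e>1$ is the edge wavenumber.

The edge is controlled by the nonlinear frequency shift $\mathcal N(k)A$, which includes the mean flow induced by the wave. We find

$$
\mathcal N(k)=-\frac{k^2}{2c^2}\left\{(2k^2-3)\Big(\alpha_+^2+\frac{\alpha_-^2}{4k^2}\Big)+\epsilon\alpha_+^2\left[\frac{9}{4+4\epsilon(3k^2+1)}+\frac{(4k^2-3)^2}{2(1-\epsilon c_g^2)}\right]\right\}.
\tag{5}
$$

At $\epsilon=0$ this vanishes exactly at $k_*$. For any actual mixture, however,

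$$
\mathcal N(k_*)=-\frac{81\,\alpha_+^2\,\epsilon(1+\epsilon)}{4(2+11\epsilon)(1-8\epsilon)}\neq0 .
\tag{6}
$$

The pole at $\epsilon=1/8$ is the resonance $V_{\rm 2c}=c_s$. Equation (6) leads to our first result.

**(I)** *Take any populations and any repulsive immiscible couplings with $V_{\rm 2c}\ne c_s$. Every wedge with $V\ne c_s$ has $k_e\neq k_*$ and*

$$
V=c_g(k_e)=V_{\rm 2c}\sqrt{1+\frac{(2k_e^2-3)^2}{8(k_e^2-1)}}\;>\;V_{\rm 2c}.
\tag{7}
$$

*Moreover, either*

$$
\mathcal N(k_e)=0,
\tag{8}
$$

*or $\mathcal N\omega''>0$ at $k_e$ and the amplitude vanishes linearly, $\sqrt A\sim(V-\xi)/(3\sqrt{\mathcal N\omega''})$.*

The amplitude of the scalar wedge, used as the reference envelope in Ref. [9], vanishes as $(V-\xi)^{1/2}$. Any two-component wedge with this shape must therefore satisfy Eq. (8). Such an edge resembles that of a contact DSW in nonconvex dispersive hydrodynamics [14].

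As an illustration, take $g_{11}=g_{22}=g$ and $Q_1=Q_2$. Then $\alpha_-=0$, $\alpha_+=1$ and $\epsilon=(g_{12}-g)/(g_{12}+g)$. At $\epsilon=8/(51+\sqrt{3961})$, or $g_{12}\approx1.15g$, Eq. (8) has the root $k_e^2=5/4$. It gives $V=3V_{\rm 2c}/\sqrt8\approx1.06V_{\rm 2c}$ and a wavenumber 9% below $k_*$. For $g_{12}>9g/7$, Eq. (8) has no root at all (SM, Sec. II). In that regime a nonresonant wedge cannot have the scalar envelope shape.

***Weakly immiscible mixtures.*** The two alternatives in (I) can be decided in the regime of the experiment. Fix the populations and let $g_{jk}=g+\delta\hat g_{jk}$, with $2\hat g_{12}>\hat g_{11}+\hat g_{22}$ and $\delta\downarrow0$, so that $\epsilon\to0$. Then $\mathcal N$ has a single zero $k_0$ in a fixed neighborhood of $k_*$.

**(II)** *There are constants $A_1,C,d>0$ such that the following holds for all small $\epsilon$.*

*(a) A wedge with $k_e=k_0$ exists for $0<A\le A_1$, and on this range it tends to the LL wedge as $\epsilon\to0$.*

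*(b) Every wedge with $|k_e-k_*|<d$ and $k_e\neq k_0$ satisfies $A\le C\epsilon^2$ on its whole interval of existence.*

Near $k_*$, therefore, only the edge selected by Eq. (8) connects to waves of finite amplitude. With $\chi=6\alpha_+^2/(\alpha_-^2+6\alpha_+^2)$, Eqs. (5) and (7) give

$$
\frac{k_0}{k_*}=1-\frac98\chi\epsilon+O(\epsilon^2),\qquad
\frac{V}{V_{\rm 2c}}=1+\frac{729}{128}\chi^2\epsilon^2+O(\epsilon^3).
\tag{9}
$$

To leading order $\chi=6f_1f_2/(1+2f_1f_2)$. The effect is largest for balanced mixtures and disappears in the minority limit.

***Acoustic precursor in the dam-break problem.*** So far $V$ is measured relative to the gas just ahead of the wedge. That gas is itself set in motion. Demixing converts interaction energy into kinetic energy, which in one dimension contributes twice as much to the momentum flux. The wedge therefore pushes outward like a piston.

Let $F=|q_2|^2/(|q_1|^2+|q_2|^2)$ be the local composition. Define the mean segregation of the wedge by

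$$
S=\frac1V\int_0^V\frac{\langle(F-f_2)^2\rangle}{f_1f_2}\,d\xi,
\tag{10}
$$

where brackets denote a period average. Suppose that the averaged flow is self-similar all the way to the barrier, with densities and kinetic energy density bounded uniformly in $\epsilon$. The conservation laws then give the following asymptotic result.

**(III)** *A compression front runs ahead of the wedge at the speed of sound. It leaves behind a plateau with outward velocity $u_p=\epsilon SV_{\rm 2c}/2+O(\epsilon^2)$ and relative density excess $u_p/c_s$, to leading order. With $\mathcal M=V_{\rm 2c}/c_s$ evaluated in the undisturbed gas, the laboratory expansion rate is*

$$
V_{\rm lab}=V_{\rm 2c}\left[1+\frac{S}{16}\mathcal M^2+\frac{S}{32}\mathcal M^3+O(\mathcal M^4)\right].
\tag{11}
$$

The number $S$ can be read from spin-resolved images or estimated from the LL wedge. The latter gives $S\approx0.33$ for a 50:50 mixture.

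The scattering lengths of Ref. [9] give $\epsilon\approx0.0063$ and $\mathcal M\approx0.22$ at equal populations. The speed correction is then about 0.1%, and the wavenumber correction about 0.7%. This is consistent with the agreement reported there and explains why the linear rule works so well for $^{87}$Rb.

***Conclusions.*** We have replaced the minimum-group-velocity rule for immiscible condensates by a nonlinear edge condition that is explicit in all couplings and populations. We have also found an acoustic precursor that is absent from both integrable reductions.

Statements (I) and (II) are theorems about the Whitham equations. As usual for nonintegrable systems, the averaging that leads to those equations is formal, and we do not prove that solutions of Eq. (1) follow them at long times. The construction in (II) covers a finite outer part of the wedge, while (III) assumes that the wedge continues to the barrier. Proving this continuation, and identifying the edge selected in strongly immiscible mixtures, remain open. Mixtures with tunable interactions are the natural setting in which to test Eq. (8).

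---

# Supplementary Material

## I. Hamiltonian modulation equations

Write $|q_j|^2=Q_j^2(1+s_j)$ and $u_j=2\partial_x\arg q_j$. Equation (1) becomes $s_t=-\partial_x(\delta h/\delta u)$, $u_t=-\partial_x(\delta h/\delta s)$, where variations are taken in the product $(\cdot,\cdot)$ and

$$
h=\sum_jf_j\left[\frac{(1+s_j)u_j^2}{2}+\frac{s_{j,x}^2}{2(1+s_j)}\right]+\frac12(s,\Gamma s).
\tag{S1}
$$

For a periodic traveling wave, set

$$
r=\langle s\rangle,\qquad v=\langle u\rangle,\qquad A=\frac1k\langle(s-r,u-v)\rangle,\qquad H=\langle h\rangle .
$$

Let $y=(r_-,v_-,r_+,v_+)$ be the components of $r$ and $v$ along $e_\pm$.

Introduce phases by $\psi_x=v$ and $\theta_x=k$. The averaged Lagrangian is then $-(r,\psi_t)-A\theta_t-H$. Its variation gives the standard Hamiltonian form of the Whitham equations [15–17],

$$
U_t+(J\nabla H)_x=0,
\tag{S2}
$$

where $J$ exchanges $r_\pm\leftrightarrow v_\pm$ and $k\leftrightarrow A$. Self-similar solutions satisfy

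$$
(\nabla^2H-\xi J)\,U'=0 .
\tag{S3}
$$

Waves of speed $c$ are critical points of $G=\langle h\rangle-ckA$ at fixed $k$ and $y$. Stationarity in $u_j$ makes $(1+s_j)(u_j-c)$ constant. Eliminating $u$ and writing $s=r+\eta$ gives

$$
G=H_0+\sum_jf_j\left[\frac{(c-v_j)^2}{2}\left(\frac1{\langle(1+s_j)^{-1}\rangle}-1-r_j\right)+\Big\langle\frac{\eta_{j,x}^2}{2(1+s_j)}\Big\rangle\right]+\frac12\langle(\eta,\Gamma\eta)\rangle,
\tag{S4}
$$

where $H_0=\frac12\sum_jf_j(1+r_j)v_j^2+\frac12(r,\Gamma r)$.

At $y=\eta=0$ and $c^2=k^2-1$, the Hessian in $\eta$ acts on $e_\pm\cos\ell\theta$ with symbol $(\ell^2-1)k^2+1+\lambda_\pm$. For $\ell\geq1$ this vanishes only on $e_-\cos\theta$. Lyapunov-Schmidt reduction on even, zero-mean functions therefore reduces $G$ to a smooth function of the amplitude $a$ of that mode. The shift $\theta\to\theta+\pi$ makes this function even in $a$.

Stationarity in $a^2$ determines $c$. At $y=0$ one has $A=-G_c/k=ca^2/(2k)+O(a^4)$, so $A$ can replace $a^2$ as a coordinate. Thus $H$ is smooth down to $A=0$:

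$$
H=H_0(y)+\omega(k,y)A+\tfrac12T(k,y)A^2+O(A^3).
\tag{S5}
$$

The block $L=H_{yy}-\xi J$ is invertible near $y=A=0$ when $\xi^2\neq c_s^2$. The $y$ rows of Eq. (S3) give

$$
y'=-L^{-1}(H_{yA}A'+H_{yk}k'),\qquad |y'|\le C(|A'|+A|k'|).
\tag{S6}
$$

The remaining rows become

$$
Aw\,k'+\phi A'=0,\qquad \phi\,k'+nA'=0,
\tag{S7}
$$

where the smooth functions $w,\phi,n$ of $(U,\xi)$ are defined by

$$
\begin{aligned}
Aw&=H_{kk}-H_{ky}L^{-1}H_{yk}, & w&=\omega''(k)+O(A+|y|),\\
\phi&=H_{kA}-\xi-H_{ky}L^{-1}H_{yA}, & \phi&=c_g(k)-\xi+O(A+|y|),\\
n&=H_{AA}-H_{Ay}L^{-1}H_{yA}, & n&=N(k,\xi)+O(A+|y|).
\end{aligned}
\tag{S8}
$$

Here $N=T-\omega_y^{T}L^{-1}\omega_y$, evaluated at $y=A=0$. These definitions also give $w_\xi=O(A)$ and $\phi_\xi=-1+O(A)$.

On a wedge $(k',A')\neq(0,0)$, by Eq. (S6). Hence

$$
\phi^2=Awn .
\tag{S9}
$$

## II. Nonlinear frequency shift

Set $y=0$ and $\eta=ae_-\cos\theta+a^2b\cos2\theta+O(a^3)$. In Eq. (S4) use

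$$
\langle(1+\eta_j)^{-1}\rangle^{-1}-1=-\langle\eta_j^2\rangle+\langle\eta_j^3\rangle-\langle\eta_j^4\rangle+\langle\eta_j^2\rangle^2+\cdots .
$$

This gives $G=\frac14a^2(k^2-1-c^2)+G_4a^4+\cdots$. On the linear dispersion relation,

$$
G_4=\tfrac14\big(b,(3k^2+1+\Gamma)b\big)-\tfrac38(e_-^2,b)+\tfrac1{16}(e_-^2,e_-^2).
\tag{S10}
$$

The stationary point has components $b_\pm=3\alpha_\pm/[4(3k^2+1+\lambda_\pm)]$. Stationarity in $a^2$ shifts $c$ by $4G_4a^2/c$. Since $H_A=ck$, we obtain

$$
T=\frac{8k^2G_4}{c^2}=\frac{k^2}{2c^2}\sum_\pm\alpha_\pm^2\left[1-\frac9{4(3k^2+1+\lambda_\pm)}\right].
\tag{S11}
$$

To first order in $y$, the quadratic part of Eq. (S4) gives the dispersion relation

$$
\sum_jf_je_{-,j}^2\,\frac{k^2-(c-v_j)^2}{1+r_j}=1 .
$$

The frequency is therefore shifted by $k\sum_\pm\alpha_\pm[v_\pm-r_\pm/(2c)]$. In each pair $(r_\pm,v_\pm)$, the matrix $L$ equals $\begin{pmatrix}\lambda_\pm&-\xi\\-\xi&1\end{pmatrix}$. Thus

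$$
N(k,\xi)=T-k^2\sum_\pm\alpha_\pm^2\left[1+\frac{[\xi-1/(2c)]^2}{\lambda_\pm-\xi^2}\right].
\tag{S12}
$$

Define $\mathcal N(k)=N(k,c_g(k))$. Using $c_g-1/(2c)=(4k^2-3)/(2c)$, we find

$$
\mathcal N=-\frac{k^2}{2c^2}\sum_\pm\alpha_\pm^2\,\mathcal F(k,\lambda_\pm),\qquad
\mathcal F(k,\lambda)=2k^2-3+\frac9{4(3k^2+1+\lambda)}+\frac{(4k^2-3)^2}{2(\lambda-c_g^2)}.
\tag{S13}
$$

The identity $1+c_g^2=k^2(4k^2-3)/c^2$ gives $\mathcal F(k,-1)=(2k^2-3)/(4k^2)$. Equations (5) and (6) follow.

For the symmetric mixture with $g_{12}>9g/7$, we have $\alpha_-=0$ and $1<\lambda_+<8\le c_g^2$. In this range $\mathcal F$ decreases with $\lambda$, and

$$
\mathcal F(k,1)=\frac9{12k^2+8}-\frac12-\frac1{2(4k^4-5k^2+2)}<0\qquad(k>1).
$$

Hence $\mathcal N$ has no zero in that regime.

## III. Expansion rate of the MI wedge

We prove (I). Letting $\xi\uparrow V$ in Eq. (S9) gives $\phi\to0$, so $V=c_g(k_e)$. The same equation gives $wn\ge0$, so $\omega''\mathcal N\ge0$ at $k_e$. If $\mathcal N(k_e)=0$, then $k_e\neq k_*$ by Eq. (6), and the proof is complete.

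Suppose that $\mathcal N(k_e)\ne0$. Then $n\neq0$ near the edge. If $k'$ vanished there, Eq. (S7) would force $A'=0$ as well. We may therefore use $\kappa=k-k_e$ as the parameter. Equations (S7) and (S9) give

$$
\left|\frac{d\sqrt A}{dk}\right|=\frac12\sqrt{\frac wn}.
\tag{S14}
$$

*Case $k_e=k_*$.* Here $w\to0$, so $A=o(\kappa^2)$ and $dA/dk=o(\kappa)$. Equation (S6) gives $y=o(\kappa^2)$. Consequently $w=\omega'''(k_*)\kappa+o(\kappa)$, with $\omega'''(k_*)>0$.

By Eq. (S14), $dA/dk$ does not vanish near the edge. It has the sign of $\kappa$, because $A>0$ and $A\to0$. It follows that $\phi=-Aw/(dA/dk)<0$. Equation (S8) now yields

$$
\xi=c_g(k)-\phi+o(\kappa^2)\ \ge\ V+\tfrac12\omega'''(k_*)\kappa^2+o(\kappa^2)\ >\ V .
$$

This contradicts $\xi<V$, so the case cannot occur.

*Case $k_e\neq k_*$.* Now $\omega''\mathcal N>0$ at $k_e$. Equation (S14) gives

$$
A\sim\frac{\omega''\kappa^2}{4\mathcal N},\qquad \frac{dA}{dk}\sim\frac{2A}{\kappa},\qquad y=O(\kappa^2).
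$$

Then $\phi\sim-\omega''\kappa/2$, and Eq. (S8) gives

$$
\xi-V\sim\tfrac32\,\omega''(k_e)\,\kappa .
\tag{S15}
$$

Eliminating $\kappa$ gives the linear amplitude law. Finally, Eq. (7) follows from the identity $c_g^2=8+(2k^2-3)^2/c^2$. ∎

## IV. The integrable limit

For the family of couplings in (II), $e_\pm$ depend smoothly on $\epsilon$, and $e_+\to(1,1)$. The only singular coefficient is $\lambda_+=1/\epsilon$.

In the reduction of Sec. I this coefficient enters through the inverse symbol $\epsilon/[1+\epsilon(\ell^2k^2-c^2)]$. That operator is bounded from $H^p$ to $H^{p+2}$ uniformly in $\epsilon$, and each $\epsilon$ derivative costs two $\theta$ derivatives. Taking $p$ large shows that $H-r_+^2/(2\epsilon)$ has any prescribed finite smoothness up to $\epsilon=0$.

The same is true of $L^{-1}$. Indeed, after the large $r_+$ entry is eliminated, the remaining block has determinant $-(1+\xi^2)$ at $A=y=\epsilon=0$. The estimates (S6) and (S8) are therefore uniform in $\epsilon$.

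At $\epsilon=0$ the total density is constant. Equations (S6) and (S7) then describe modulations of the easy-axis LL equation [11–13], up to a Galilean shift. We use two known facts about that system.

*Diagonal form* [4]; see also Ref. [18]. The LL Whitham system is diagonal in four Riemann invariants, which form two complex-conjugate pairs. The wavelength, elliptic parameter and characteristic velocities are the same functions of these invariants as for the focusing NLS equation. In particular, conjugate invariants have conjugate velocities.

*Self-similar wedge* [1,5]. One pair of invariants is constant. Normalize it to $\pm i$ and write the other pair as $\mu\pm i\nu$, with $0<\nu<1$. In our units the solution is

$$
\begin{gathered}
D=\mu^2+(1+\nu)^2,\qquad m=\frac{4\nu}{D},\qquad [\mu^2+(1-\nu)^2]K(m)=(\mu^2+1-\nu^2)E(m),\\
\xi=2\mu+\frac{1-\nu^2}{\mu},\qquad k=\frac{\pi\sqrt D}{2K(m)},
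\end{gathered}
\tag{S16}
$$

where $K$ and $E$ are the complete elliptic integrals.

We need the slope of this solution at its edge. Put $X=\mu^2+1+\nu^2$. The constraint reads $X^2-4\nu^2=(X-2\nu^2)DE/K$, and

$$
\frac{DE}{K}=X-\frac{\nu^2}X-\frac{9\nu^4}{8X^3}+O(\nu^6),\qquad k=\sqrt X\Big(1-\frac{3\nu^2}{4X^2}+O(\nu^4)\Big).
$$

Hence $X=\frac32+\frac5{12}\nu^2+O(\nu^4)$, and

$$
\xi=V_{\rm 2c}\big(1-\tfrac12\nu^2+\cdots\big),\qquad k=k_*\big(1-\tfrac7{36}\nu^2+\cdots\big).
\tag{S17}
$$

In particular, $dk/d\xi>0$ at the edge.

We call $(A,y,k,\xi,\epsilon)=(0,0,k_*,\sqrt8,0)$ the base point. There Eqs. (S12) and (5) give

$$
N_k=\mathcal N'=-k_*(\alpha_-^2+6\alpha_+^2)<0,\qquad N_\xi=\frac{\sqrt2}6\alpha_-^2\ge0 .
\tag{S18}
$$

The zero of $\mathcal N$ at $k_*$ is thus simple. It continues to a unique nearby zero $k_0<k_*$, with the expansion (9).

## V. Selection of the front

**Existence, (IIa).** Use $A$ as the independent variable and put $p=dk/dA$. Equation (S7) is equivalent to

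$$
\phi+Awp=0,\qquad n-Awp^2=0 .
\tag{S19}
$$

At the base point, the Jacobian with respect to $(k,\xi)$ is $\begin{pmatrix}0&-1\\N_k&N_\xi\end{pmatrix}$, which is invertible. For small $A,y,\epsilon$ and $p$ in a bounded interval, Eq. (S19) therefore determines

$$
k=\mathcal K(A,y,p,\epsilon),\qquad \xi=\mathcal X(A,y,p,\epsilon).
$$

Equation (S6) takes the form $dy/dA=Y(A,y,p,\epsilon)$, with $Y_p=O(A)$.

We first show that $w=0$ on this manifold when $\epsilon=0$. For $A>0$, Eq. (S19) says that the real number $\xi$ is a characteristic velocity. Two of the four LL velocities lie near $\pm i$. The other two are conjugate to each other, so both equal $\xi$.

Since the LL system is diagonal, the kernel of Eq. (S7) is then two-dimensional, and $w=0$. Continuity extends this to $A=0$ and to the exceptional points where the invariants fail to be coordinates.

Thus $w$ is $\epsilon$ times a smooth function on the manifold. That function is negative near the base point, because at $A=y=0$ we have $w=\omega''(k_0)$, and Eq. (9) applies.

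Differentiating Eq. (S19) in $p$ shows that $\mathcal K_p$ and $\mathcal X_p$ are smooth multiples of $Aw$. At the base point the multipliers are

$$
\frac{\mathcal K_p}{Aw}=\frac{2p-N_\xi}{N_k},\qquad\frac{\mathcal X_p}{Aw}=1 .
\tag{S20}
$$

Also at the base point, the first equation of (S19) gives

$$
\mathcal X_A+\mathcal X_yY=\phi_A+\phi_yY=T_k-2\omega_{ky}^TL^{-1}\omega_y=N_k<0 .
\tag{S21}
$$

Let $R=\mathcal K_A+\mathcal K_yY$, so that $R_p=O(A+\epsilon)$. Its base value $p_0$ is the initial slope $dk/dA$ of the LL wedge. Equations (S17) and (S21) show that $p_0<0$.

By Eqs. (S18) and (S20), near $p=p_0$ we can write $\mathcal K_p=-\epsilon AB$, with $B$ smooth and bounded below by a positive constant. The requirement $d\mathcal K/dA=p$ becomes

$$
\epsilon AB\,\frac{dp}{dA}=R-p,\qquad\frac{dy}{dA}=Y .
\tag{S22}
$$

With $\ln A$ as time, this is a smooth autonomous system for $(A,y,p)$. It has an equilibrium $(0,0,p_\epsilon)$ with $p_\epsilon=p_0+O(\epsilon)$. The eigenvalues are $1$, four zeros, and $(R_p-1)/(\epsilon B)<0$. The one-dimensional unstable manifold is a graph over $A$, and it provides a solution that is smooth at $A=0$.

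Along this solution $Z=p-R$ satisfies $Z(0)=0$ and

$$
\epsilon AB\,\frac{dZ}{dA}=-(1-R_p)Z+O(\epsilon A).
$$

For $C$ large, $|Z|$ decreases wherever $|Z|\ge C\epsilon A$. Hence $|Z|\le C\epsilon A$. It follows that $y=O(A)$ and $p=p_0+O(A+\epsilon)$. The solution therefore continues up to some $A_1$ independent of $\epsilon$.

The same bound gives $\mathcal X_p\,dp/dA=O(Z)$. By Eq. (S21),

$$
\frac{d\xi}{dA}=-k_*(\alpha_-^2+6\alpha_+^2)+O(A+\epsilon)<0 .
\tag{S23}
$$

Inverting $\xi(A)$ produces a wedge with $k_e=k_0$ and a square-root envelope. It satisfies the limiting equations $p=R$ and $dy/dA=Y$ up to $O(\epsilon)$. By Gronwall's inequality it converges to the LL wedge. ∎

**Breakdown of the other fronts, (IIb).** Choose $d$ so that $\mathcal N'\le-\gamma<0$ for $|k-k_*|<d$ and all small $\epsilon$. By (I), an edge with $k_e\ne k_0$ in this range has $k_0<k_e<k_*$. Near that edge $w<0$ and $n<0$. Equation (S15) gives $\kappa>0$, so $\phi>0$ and $\kappa/A\to+\infty$.

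Let $I$ be the largest interval adjacent to the edge on which $w<0$, $n<0$ and $A<\epsilon$. On $I$, Eq. (S9) keeps $\phi>0$. By Eq. (S7), both $A$ and $k$ increase inward, and Eq. (S6) gives $y=O(A)$.

The condition $w<0$ then implies $k\le k_*+O(A)$. Therefore

$$
0<\kappa\le C\epsilon,\qquad|w|\le C\epsilon\qquad\text{on }I .
\tag{S24}
$$

Equation (S8) gives $n=\mathcal N(k)+O(A+\phi)$. Here $\mathcal N(k)\le-\gamma\kappa$ and $\phi\le C\sqrt\epsilon\,(A+|n|)$. For small $\epsilon$ we obtain

$$
|n|\ge\tfrac12\gamma\kappa-CA,\qquad
\Big(\frac{d\kappa}{dA}\Big)^2=\frac{n}{Aw}\ge\frac{\frac12\gamma\kappa-CA}{C\epsilon A}.
\tag{S25}
$$

Fix $0<\beta<\gamma/(4C)$. Near the edge $\kappa>\beta A/\epsilon$. At a first point of equality, Eq. (S25) would give $d\kappa/dA>\beta/\epsilon$, which is impossible there. The inequality therefore holds throughout $I$. With Eqs. (S24) and (S25), it gives

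$$
A=O(\epsilon^2),\qquad |n|\ge\gamma\kappa/4\qquad\text{on } I.
$$

It remains to show that the wedge cannot extend beyond $I$. If it did, the inner endpoint $\xi_1$ of $I$ would have $w=0$, $n<0$ and $A>0$. Equations (S9) and (S7) give $\phi=A'=0$ there, and Eq. (S6) gives $y'=O(A)k'$.

Since $w=\phi^2/(An)$, the derivative of $w$ along the solution also vanishes at $\xi_1$. Hence

$$
0=[\omega'''(k_*)+O(\epsilon)]\,k'+O(A),
$$

so $k'=O(A)$. The derivative of $\phi$ along the solution is then $-1+O(A)<0$. This contradicts $\phi(\xi_1)=0$ and $\phi>0$ for $\xi>\xi_1$. ∎

## VI. Dam-break problem and the sound precursor

We derive (III) under the assumptions stated in the main text. In this section we work in the laboratory frame, so $V$ denotes the laboratory edge speed. Define

$$
\rho_j=f_j(1+s_j),\qquad \mathcal J=\sum_j\rho_ju_j,\qquad
\tau=\sum_j\Big(\frac{\rho_ju_j^2}2+\frac{\rho_{j,x}^2}{2\rho_j}\Big),\qquad P=\tfrac12\big(1+s,\Gamma(1+s)\big).
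$$

The energy density is $\tau+P$. The momentum balance is

$$
\mathcal J_t+\big[2\tau+P-(\rho_1+\rho_2)_{xx}\big]_x=0 .
$$

A uniform state carries the energy flux $\Phi=\sum_j\rho_ju_j(W_j+u_j^2/2)$, where $W=\Gamma(1+s)$.

Let the label $p$ denote the plateau just ahead of the wedge, and let $\Delta$ denote a deviation from that plateau. No mass or energy crosses the barrier. Integrating the averaged mass and energy balances over $0<\xi<V$ gives

$$
\int\langle\Delta\rho_j\rangle\,d\xi=-(\rho_ju_j)_p,\qquad\int\langle\Delta\tau+\Delta P\rangle\,d\xi=-\Phi_p .
\tag{S26}
$$

The averaged momentum balance is $\langle2\tau+P\rangle'=\xi\langle\mathcal J\rangle'$. Multiplying by $\xi$ and integrating gives

$$
\int\langle2\Delta\tau+\Delta P\rangle\,d\xi=2\int\xi\langle\Delta\mathcal J\rangle\,d\xi .
$$

The force exerted by the barrier drops out because it acts at $\xi=0$. Subtracting the energy balance yields the sum rule

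$$
\Phi_p=\int\langle\Delta\tau\rangle\,d\xi-2\int\xi\langle\Delta\mathcal J\rangle\,d\xi .
\tag{S27}
$$

Since $P$ is quadratic, Eq. (S26) also gives

$$
\int\langle\Delta\tau\rangle\,d\xi=-\frac12\int\langle(\Delta s,\Gamma\Delta s)\rangle\,d\xi-\frac12\sum_j(\rho_ju_j^3)_p .
\tag{S28}
$$

Neither identity requires small $\epsilon$.

For nearly equal couplings, $P=(\rho_1+\rho_2)^2/(2\epsilon)+O(1)$. The momentum flux varies by $O(1)$ across the wedge, so the total density varies by $O(\epsilon)$. The continuity equation then gives $\langle\Delta\mathcal J\rangle=O(\epsilon)$. Moreover,

$$
(e_+,\Delta s)=O(\epsilon),\qquad(e_-,\Delta s)^2=\frac{(F-f_2)^2}{f_1f_2}+O(\epsilon).
$$

Equations (S27) and (S28) thus give $\Phi_p=SV/2+O(\epsilon)$. This is positive, so the gas ahead of the wedge cannot be at rest.

The plateau is joined to the undisturbed gas by a wave of the acoustic branch, the only real outgoing long-wave characteristic. Across such a weak wave,

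$$
u_j=u_p[1+O(\epsilon)],\qquad s_j=\frac{u_p}{c_s}[1+O(\epsilon)].
$$

Since $W_j=\epsilon^{-1}[1+O(\epsilon)]$, we find

$$
u_p=\tfrac12\epsilon SV_{\rm 2c}+O(\epsilon^2).
\tag{S29}
$$

At fixed composition, the edge speed relative to the plateau scales as the square root of the density. The residual counterflow, the change of composition and the correction (9) contribute only $O(\epsilon^2)$. Hence

$$
V_{\rm lab}=u_p+V_{\rm 2c}\Big(1+\frac{u_p}{2c_s}\Big)+O(\epsilon^2).
$$

With $\epsilon=\mathcal M^2/8$, this is Eq. (11).

For the balanced LL wedge, the imbalance is $1-2F=z_1\,\mathrm{sn}\big(z_2(x-ct)\,|\,m_1\big)$, with $m_1=z_1^2/z_2^2$. Landen's transformation matches its wavelength and elliptic parameter to Eq. (S16) when $z_1+z_2=\sqrt D$ and $z_1z_2=\nu$. Therefore

$$
S=\frac1{\sqrt8}\int_0^{\sqrt8}z_2^2\left[1-\frac{E(m_1)}{K(m_1)}\right]d\xi\approx0.33,
\tag{S30}
$$

where the last figure is an estimate from tabulated elliptic integrals.
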